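\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Span}{\operatorname{Span}}

\title{\bf Symmetric Jordan chains, the factor theorem, and a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Srinivasan showed that a linear version of the de
Bruijn-Tengbergen-Kruyswijk (BTK) algorithm yields an integral symmetric
Jordan basis for every product of chains. For a Boolean algebra he showed
that this basis is orthogonal, found its singular values, and identified it
with the symmetric Gelfand-Tsetlin basis. We give short proofs of all these
results. In suitable coordinates the recursive step of the algorithm is
multiplication by $s-t$, and its correctness is the factor theorem. The other
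assertions come from one telescoping sum, which applies to any symmetric
Jordan chain and makes no use of the coefficients of its vectors.
\end{abstract}

\section{Introduction}

The linear BTK algorithm of Srinivasan \cite{sr} is modelled on the symmetric
chain decomposition of de Bruijn, Tengbergen, and Kruyswijk \cite{btk}. It
puts the up operator of a product of chains into Jordan form. Three theorems
about its output are proved in \cite{sr}, and the purpose of this paper is to
prove all three more simply. The first two need only linear algebra. The
third, being a statement about representations, also needs Schur's lemma.

For nonnegative integers $k_1,\ldots,k_n$, let $P=M(n,k_1,\ldots,k_n)$ be the
product of the chains $\{0<1<\cdots<k_i\}$. The \emph{rank} of an element is
the sum of its coordinates, $P_u$ is the set of elements of rank $u$, and
$R=k_1+\cdots+k_n$ is the rank of $P$. Write $V(S)$ for the space of formal
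complex linear combinations of a set $S$. The \emph{up operator} $U$ on
$V(P)$ sends each element of $P$ to the sum of its upper covers. A
\emph{symmetric Jordan chain starting at rank} $k\le R/2$ is a sequence
$(x_k,\ldots,x_{R-k})$ of nonzero vectors $x_u\in V(P_u)$ with
\[
Ux_u=x_{u+1}\quad(k\le u<R-k),\qquad Ux_{R-k}=0 .
\]
A \emph{symmetric Jordan basis} (SJB) is a basis of $V(P)$ partitioned into
such chains. That one exists goes back to Canfield \cite{c}, Proctor
\cite{p}, and Proctor, Saks, and Sturtevant \cite{pss}; see \cite{pt} for a
recent elementary proof. The following theorem concerns a particular basis.
We recall the algorithm and give the proof in Section 2.

\begin{thm}[Srinivasan]\label{t1}
For all $n\ge1$ and $k_1,\ldots,k_n\ge0$, the output of the linear BTK
algorithm is an SJB of $V(M(n,k_1,\ldots,k_n))$, and all its coefficients in
the standard basis are integers.
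\end{thm}

The proof in \cite{sr} uses a lemma on determinants to establish linear
independence, and a calculation by cases to find the action of $U$. Both
become unnecessary once the recursive step is recognized as multiplication by
$s-t$ on polynomials in $s$ and $t$. What remains is a classical argument for
the Clebsch-Gordan formula for binary forms (for this formula see \cite{kp}).
The parallel between the BTK and Clebsch-Gordan rules at the level of chain
lengths is well known; see, for instance, \cite{bm}.

When every $k_i$ is $1$, the poset is the Boolean algebra $B(n)$ of subsets
of $\{1,\ldots,n\}$. We give $V(B(n))$ the inner product in which the subsets
are orthonormal. The next result is proved in Section 3.

\begin{thm}[Srinivasan]\label{t2}
The output $O(n)$ of the algorithm on $B(n)$ is an orthogonal basis. If
$(x_k,\ldots,x_{n-k})$ is one of its chains and $k\le u<n-k$, then
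\[
\frac{\|x_{u+1}\|}{\|x_u\|}=\sqrt{(u+1-k)(n-k-u)}
=(n-k-u)\binom{n-2k}{u-k}^{1/2}\binom{n-2k}{u+1-k}^{-1/2}.
\]
In particular, chains starting at the same rank have the same ratios.
\end{thm}

Schrijver's block diagonalization of the Terwilliger algebra of the binary
Hamming scheme \cite{sc} follows from Theorem \ref{t2} by binomial inversion.
For that application we refer to \cite[Section 2]{sr}.

The symmetric group $S_n$ acts on $V(B(n)_u)$. Split this space into
irreducible $S_n$-modules, split each of these into irreducible
$S_{n-1}$-modules, and continue down to $S_1$. The resulting one dimensional
spaces are the \emph{Gelfand-Tsetlin lines}. They do not depend on any
choices; this is well known \cite{vo}, and will also follow from our proof.
An SJB whose vectors span these lines is unique up to a scalar on each chain,
and is called the \emph{symmetric Gelfand-Tsetlin basis}. In Section 4 we
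prove the following.

\begin{thm}[Srinivasan]\label{t3}
The basis $O(n)$ is the symmetric Gelfand-Tsetlin basis of $V(B(n))$.
\end{thm}

In \cite{sr}, Theorem \ref{t2} is proved by computing inner products through
the recursion, and Theorem \ref{t3} by a second induction that uses the
Vershik-Okounkov theory and the decomposition of $V(B(n)_u)$ into
irreducibles. The Boolean recursion is taken up again in \cite{sn} and
\cite[Section 7]{ms}. The work closest to ours is that of Feinsilver
\cite{fe}. He builds the same Boolean chains, up to scalars, checks from
their formulas that the down operator kills their first vectors, and obtains
orthogonality and lengths from the $\mathrm{sl}(2)$ relations. Filmus
\cite{fi} gives closed formulas for the Gelfand-Tsetlin vectors and proves
orthogonality by a sign reversing involution. Diaconis, Lin, and Ram
\cite{dlr} reach them through Schur-Weyl duality and intertwining operators.

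Our proofs of Theorems \ref{t2} and \ref{t3} need no formula for the vectors.
They use only that the algorithm builds symmetric Jordan chains one
coordinate at a time, and both theorems are read off from Lemma \ref{sep}.
The tools are familiar. The commutation relation between the up and down
operators is the basis of \cite{p}, and the conclusion of Lemma \ref{tel} is
a standard consequence of $\mathrm{sl}(2)$ theory, which is used to find the
singular values in the introduction of \cite{sr}. We prove that lemma
directly, by adapting the trace argument which shows that an invariant
subspace of a normal matrix is also invariant under its adjoint. Separating
vectors by the eigenvalues of sums of transpositions is the method of Jucys
and Murphy, as in \cite{vo,sr,dlr}. Our contribution is the shorter route
that these tools provide. It also extends to all products of chains, where it
answers a question from \cite{sr} (Theorem \ref{gen}).

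\section{The linear BTK algorithm}

We first state the algorithm of \cite[Section 3]{sr}. It has two parts.

\medskip\noindent
\emph{Two factors.} Put $W(p,q)=V(M(2,p,q))$. The list of chains $J(p,q)$
begins with the chain $U^h(0,0)$, $0\le h\le p+q$. If $p,q\ge1$, it continues
with the images of the chains of $J(p-1,q-1)$ under the linear map
\[
\phi:W(p-1,q-1)\to W(p,q),\qquad
\phi(i,j)=(p-i)\,(i,j+1)-(q-j)\,(i+1,j).
\]
(In \cite{sr} the right side is denoted $v(i,j+1)$.)

\medskip\noindent
\emph{Any number of factors.} Put $L_m=V(\{0,\ldots,k_m\})$ and
$V_m=L_1\otimes\cdots\otimes L_m=V(M(m,k_1,\ldots,k_m))$. Let $O(1)$ be the
standard basis of $V_1$, taken as a single chain. For $m\ge2$ and a chain
$C=(c_0,\ldots,c_p)$ of $O(m-1)$, define
\[
\iota_C:W(p,k_m)\to V_m,\qquad \iota_C(i,j)=c_i\otimes j .
\]
Call the images under $\iota_C$ of the chains of $J(p,k_m)$ the
\emph{children} of $C$. The children of all the chains of $O(m-1)$ make up
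$O(m)$, and the output is $O(n)$.

\begin{lemma}\label{rect}
$J(p,q)$ is an SJB of $W(p,q)$ whose chains start at distinct ranks.
\end{lemma}

\begin{proof}
Make the identification
\[
(i,j)=\frac{s^{p-i}}{(p-i)!}\,\frac{t^{q-j}}{(q-j)!}.
\]
Then $W(p,q)$ is the space of polynomials of degree at most $p$ in $s$ and at
most $q$ in $t$, and
\[
U=\partial_s+\partial_t,\qquad \phi(f)=(s-t)f .
\]
So $\phi$ is injective and commutes with $U$. It raises ranks by one, while
the rank of the poset goes up by two. It therefore takes a symmetric Jordan
chain starting at rank $k$ to one starting at rank $k+1$.

Now set $s=t$. This maps $W(p,q)$ into the polynomials in $t$ of degree at
most $p+q$, and turns $U$ into $d/dt$. Hence the first chain of $J(p,q)$ goes
to nonzero multiples of $t^{p+q},\ldots,t,1$, a basis of the target. By the
factor theorem the kernel is $(s-t)W(p-1,q-1)$, or zero if $pq=0$. By
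induction the remaining chains form a basis of this kernel, and they start at
ranks $1,\ldots,\min(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The maps $U$, $\phi$, and $\iota_C$ have integer matrices (the last by
induction), which gives integrality. Suppose $O(m-1)$ is an SJB. Then $V_m$
is the direct sum, over its chains $C=(c_0,\ldots,c_p)$, of the spaces
$\Span(C)\otimes L_m$. The map $\iota_C$ is an isomorphism onto this summand.
It commutes with $U$, because
$U(c_i\otimes j)=c_{i+1}\otimes j+c_i\otimes(j+1)$, with terms out of range
read as zero. If $C$ starts at rank $k$, then $\iota_C$ raises ranks by $k$
and $k_1+\cdots+k_m=2k+(p+k_m)$, so $\iota_C$ preserves symmetry. By Lemma
\ref{rect}, $O(m)$ is an SJB.
\end{proof}

\begin{example}
For $p=q=2$ the three chains are the successive images under
$\partial_s+\partial_t$ of $s^2t^2/4$, $(s-t)st$, and $(s-t)^2$. The last of
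these is $2(0,2)-2(1,1)+2(2,0)$, in agreement with the example worked out in
\cite[Section 3]{sr}.
\end{example}

\section{Singular values and orthogonality}

We now take $V_m=V(B(m))$. Let $D$ be the adjoint of $U$; it sends a set to
the sum of its lower covers. For $X\in B(m)_u$, let $AX$ be the sum of the
$u(m-u)$ sets obtained by exchanging an element of $X$ for one outside $X$.
Then $DUX=AX+(m-u)X$ and $UDX=AX+uX$, so
\begin{equation}\label{comm}
DU-UD=m-2u\quad\mbox{on vectors of rank }u.
\end{equation}

\begin{lemma}\label{tel}
Every symmetric Jordan chain $(x_k,\ldots,x_{m-k})$ in $V_m$ satisfies
\[
DUx_u=(u+1-k)(m-k-u)\,x_u,\qquad k\le u\le m-k .
\]
\end{lemma}

\begin{proof}
Put $e_u=x_u/\|x_u\|$ and $\alpha_u=\|Ue_u\|$, and take $e_u=0$ and
$\alpha_u=0$ outside the range of the chain. Thus $Ue_u=\alpha_ue_{u+1}$ and
$\alpha_{k-1}=\alpha_{m-k}=0$. Since
$\langle De_u,e_{u-1}\rangle=\langle e_u,Ue_{u-1}\rangle=\alpha_{u-1}$, we
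can write $De_u=\alpha_{u-1}e_{u-1}+z_u$ with $z_u\perp e_{u-1}$. By
(\ref{comm}),
\[
m-2u=\|Ue_u\|^2-\|De_u\|^2=\alpha_u^2-\alpha_{u-1}^2-\|z_u\|^2,
\qquad k\le u\le m-k .
\]
Add these equations. The left sides sum to zero because the chain is
symmetric, and the $\alpha$'s telescope to zero. So every $z_u$ vanishes.
Therefore $DUe_u=\alpha_u^2e_u$ and
$\alpha_u^2=\sum_{v=k}^{u}(m-2v)=(u+1-k)(m-k-u)$.
\end{proof}

Consider the following central element of the group algebra of $S_m$, where
$\tau$ runs over the transpositions:
\[
T_m=\sum_{\tau}(1-\tau).
\]
It acts on $V_n$, for $n\ge m$, through the first $m$ coordinates, and it is
self-adjoint because each $\tau$ is. For $X\in B(m)_u$ we have
$T_mX=u(m-u)X-AX$, that is,
\begin{equation}\label{cas}
T_m=(u+1)(m-u)-DU\quad\mbox{on vectors of rank $u$ in }V_m .
\end{equation}

\begin{lemma}\label{sep}
Each of $T_1,\ldots,T_n$ acts as a scalar on each chain of $O(n)$. Distinct
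chains have distinct lists of scalars.
\end{lemma}

\begin{proof}
By (\ref{cas}) and Lemma \ref{tel}, $T_m$ acts on a chain of $O(m)$ starting
at rank $k$ as
\[
(u+1)(m-u)-(u+1-k)(m-k-u)=k(m+1-k).
\]
This does not depend on $u$, and it is strictly increasing in $k$ for
$0\le k\le m/2$.

A chain $C$ of $O(n)$ has ancestors $C_1,\ldots,C_n=C$, with $C_m$ in $O(m)$.
By construction $C$ lies in
$\Span(C_m)\otimes L_{m+1}\otimes\cdots\otimes L_n$, so $T_m$ acts on $C$ by
the same scalar as on $C_m$. Given another chain $C'$, take the least $m$
with $C_m\ne C'_m$. These two are children of one chain, so they start at
different ranks by Lemma \ref{rect}. Hence their scalars under $T_m$ differ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Two vectors on the same chain have different ranks. Two vectors on different
chains have different eigenvalues for some self-adjoint $T_m$, by Lemma
\ref{sep}. In both cases they are orthogonal. Next,
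$\|x_{u+1}\|^2=\langle DUx_u,x_u\rangle$, so Lemma \ref{tel} gives the first
expression for the ratio. It equals the second because
$\binom{n-2k}{u-k}\big/\binom{n-2k}{u+1-k}=(u+1-k)/(n-k-u)$.
\end{proof}

\section{Symmetric Gelfand-Tsetlin basis}

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemma \ref{sep}, the joint eigenspaces of $T_1,\ldots,T_n$ in $V(B(n)_u)$
are exactly the lines spanned by the vectors of rank $u$ in $O(n)$. A
Gelfand-Tsetlin line lies, for each $m$, in an irreducible $S_m$-module, and
on that module the central element $T_m$ is a scalar by Schur's lemma. So
each Gelfand-Tsetlin line is one of these joint eigenspaces. Both families
have $\binom nu$ members, and therefore they coincide.
\end{proof}

The Young-Jucys-Murphy element $(1,m)+\cdots+(m-1,m)$ equals
$m-1+T_{m-1}-T_m$. So we have also shown that, in each rank, $O(n)$ spans the
joint eigenspaces of these elements and that each such eigenspace is a line.
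This is the form that Theorem \ref{t3} takes in \cite[Section 4]{sr}.

Srinivasan asks there for a characterization of the output of the algorithm
beyond the Boolean case. Section 3 supplies one if we use the usual weights
of $\mathrm{sl}(2)$ theory. For arbitrary $k_1,\ldots,k_n$, put
$R_m=k_1+\cdots+k_m$ and let the standard basis of $V_m$ be orthogonal with
\[
\|(a_1,\ldots,a_m)\|^2=\prod_{i=1}^m\frac{a_i!\,k_i!}{(k_i-a_i)!}.
\]
Let $D$ be the adjoint of $U$. Define $T_m$ to be $(u+1)(R_m-u)-DU$ on
vectors of rank $u$ in $V_m$, and let it act on $V_n$ through the first $m$
factors. For $B(n)$ these definitions agree with the earlier ones.

\begin{thm}\label{gen}
For every product of chains, $O(n)$ is orthogonal in this inner product. On a
chain starting at rank $k$ we have
$\|x_{u+1}\|^2=(u+1-k)(R_n-k-u)\|x_u\|^2$. Up to scalars, $O(n)$ is the only
basis consisting of homogeneous joint eigenvectors of $T_1,\ldots,T_n$.
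\end{thm}

\begin{proof}
On $L_i$, the operator $D$ sends the element $a$ to $a(k_i-a+1)$ times the
element $a-1$. So $DU-UD$ multiplies the element $a$ by
$(a+1)(k_i-a)-a(k_i-a+1)=k_i-2a$. Operators on different factors commute.
Hence (\ref{comm}) holds on $V_m$ with $R_m$ in place of the number $m$, and
so does (\ref{cas}), by definition. Each $T_m$ is self-adjoint. With this
replacement the proofs of Lemmas \ref{tel} and \ref{sep} apply unchanged. The
first two assertions follow as in Theorem \ref{t2}. The third holds because,
by Lemma \ref{sep}, the joint eigenspaces in each rank are lines.
\end{proof}

Up to normalization $T_m$ is the Casimir operator of the first $m$ factors.
Thus the linear BTK algorithm always produces the classical basis obtained by
Clebsch-Gordan coupling of the factors from left to right.

\end{document}
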